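\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremUN}{Theorem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}

\begin{document}

\title[Non-archimedean plane embeddings]{Plane embeddings of non-archimedean curves and failure of the Forster bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of Forster's embedding conjecture is false over every complete algebraically closed non-archimedean field, already for the punctured open disc. We decide which finitely connected domains of the line embed in the plane, and we prove that Drinfeld's half-plane does. The obstruction comes from two harmonic functions attached to a puncture, and the embeddings come from basins of maps of H\'enon type.
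\end{abstract}

\maketitle

\section{Introduction}

In dimension one, the embedding theorem for Stein manifolds \cite{Bi, Na} reads as follows.

\begin{theoremUN}[Remmert, Narasimhan, Bishop]
Every open Riemann surface has a proper holomorphic embedding in $\C^3$.
\end{theoremUN}

Forster's conjecture \cite{Fo, BN} predicts that $\C^2$ is enough. It is open in general. It was proved for the disc by Kasahara and Nishino (see \cite{St}), for annuli by Laufer \cite{La}, for the punctured disc by Alexander \cite{Al}, and for bounded finitely connected plane domains without punctures by Globevnik and Stens\o nes \cite{GS}. These cases are covered by the following result \cite{Wo}.

\begin{theoremUN}[Wold]
Every finitely connected domain of $\C$ has a proper holomorphic embedding in $\C^2$.
\end{theoremUN}

The same problem arises over an algebraically closed field $K$ which is complete for a nontrivial non-archimedean absolute value, such as $\C_p$. L\"utkebohmert \cite{Lu} proved the embedding theorem for Stein spaces in this setting; see \cite{MP1, MP2} for the present state of their theory. To our knowledge it was not known whether the plane suffices for discs, annuli or punctured discs. In positive genus there is a visible constraint: by adjunction, the canonical bundle of a smooth plane curve is trivial on affinoid subdomains, and over $K$ this is not automatic. For domains of the line the constraint is void, so they are the test case. For finitely connected domains we give the full answer, in every characteristic.\smallskip

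\noindent\textbf{Theorem A.} \textit{Let $X$ be the complement in $\PP^1_K$ of $k$ points and $\ell$ closed discs, pairwise disjoint, with $k+\ell\geqslant1$. Then $X$ has a closed analytic embedding in $\A^2_K$ if and only if $k=0$ or $\ell=0$. Otherwise the least possible dimension is $3$. In particular, the punctured disc $\{0<|t|<1\}$ has no closed embedding in the plane.}\smallskip

So the theorems of Alexander and Wold have no counterpart over $K$. The negative part of theorem~A follows from theorem~\ref{T/meet}, which applies in every genus.

The reason is easy to see if the image of the puncture lies on the axis $y=0$. An analytic function without zeros on an annulus of finite modulus is bounded. Along an annular end $y$ has no zeros, so it is bounded. Then $x$ tends to infinity, so it has no zeros near that end and is bounded too, which is absurd. But in general both coordinates have essential singularities at the puncture, and its image has no global equation. Most of our work consists in building substitutes for $\log|y|$ and $\log|x|$ in that situation.

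Over $\C$, some domains with a Cantor set of ends are also known to embed \cite{Or, DW}.

\begin{theoremUN}[Orevkov]
There is a Cantor set in $\C\PP^1$ whose complement has a proper holomorphic embedding in $\C^2$.
\end{theoremUN}

In these works the Cantor set is produced along with the embedding. Over $K$ there is a distinguished Cantor complement, the half-plane of Drinfeld \cite{Dr}, and we can embed this prescribed domain.\smallskip

\noindent\textbf{Theorem B.} \textit{Let $F\subset K$ be a local field. Then $\PP^1_K\setminus\PP^1(F)$ has a closed analytic embedding in $\A^2_K$.}\smallskip

Our positive results adapt two complex ideas. The first is to cut a curve with a Fatou--Bieberbach domain \cite{St, Wo, FW}, and the second is Orevkov's alternation of rational shears. We claim nothing about the complex conjecture itself.

Section~2 states the results behind theorems~A and~B. The obstruction is proved in section~3 and the embeddings are constructed in section~4.

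\section{Statements of theorems}

Analytic spaces are taken over $K$ in the sense of Berkovich \cite{Be}. We use Newton polygons and Weierstrass preparation freely \cite{BGR}. A \textit{closed disc} of $\PP^1$ is the image of $\{|t|\leqslant1\}$ under an element of $\mathrm{PGL}_2(K)$. A \textit{closed embedding} is an isomorphism onto a closed analytic subspace. For $z=(x,y)$ in the plane, we put $\|z\|=\max(|x|,|y|)$.

Consider an analytic domain of a curve $X$ which is closed in $X$ and isomorphic to $\{1\leqslant|t|<b\}$. We call it a \textit{puncture} of $X$ if $b=\infty$, and an \textit{annular end} if $1<b<\infty$.

\begin{theorem}[Forced intersections]\label{T/meet}
Let $\varphi:\{|t|\geqslant1\}\to\A^2$ be an injective analytic map such that $\|\varphi(t)\|\to\infty$ as $|t|\to\infty$. Let $0<a<b<\infty$ and let $\psi:\{a<|s|<b\}\to\A^2$ be an analytic map such that $\|\psi(s)\|\to\infty$ as $|s|\to b$. Then there are $s_j,t_j\in K$ with $|s_j|\to b$ and $\psi(s_j)=\varphi(t_j)$.
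\end{theorem}

Nothing of the kind holds over $\C$, where a proper holomorphic disc can omit both coordinate axes \cite{FG}. A closed embedding is injective and tends to infinity along each puncture and each annular end. Hence the next statement is an immediate consequence.

\begin{theorem}[Mixed ends]\label{T/mixed}
An analytic curve which contains a puncture and a disjoint annular end has no closed embedding in $\A^2$.
\end{theorem}

To construct embeddings, take $\lambda\in K$ with $0<|\lambda|<1$ and a rational function $g$ vanishing to order at least $2$ at the origin. Set
\begin{equation}\label{F/Henon}
H(v,w)=(\lambda w,\ \lambda v+g(w)),\qquad \Lambda(v,w)=(\lambda w,\lambda v).
\end{equation}
The map $H$ is defined where $w$ is not a pole of $g$, and it is an open immersion there. For a bidisc $B=\{\|z\|\leqslant\varrho\}$, let $W_n$ be the set of points $z$ such that $H(z),\dots,H^n(z)$ are successively defined and $H^n(z)\in B$. The \textit{basin} is $W=\bigcup_nW_n$. The following statement is the classical linearization of a basin (see \cite{RR}, and \cite{ADP} for non-archimedean H\'enon maps), in a form which allows poles.

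\begin{theorem}[Basins]\label{T/basin}
If $\varrho\in|K^*|$ is small enough, then $W$ is open and there is an open immersion $\Phi:W\to\A^2$ which restricts to an automorphism of $B$ and satisfies
\[
\Phi\circ H=\Lambda\circ\Phi,\qquad \Phi^{-1}(\Lambda^{-n}B)=W_n\quad(n\geqslant0).
\]
If $g$ is a polynomial, $\Phi$ is an isomorphism onto $\A^2$.
\end{theorem}

Combined with a generic linear projection, this gives the next result. It plays the role of the theorem of Forstneri\v c and Wold \cite{FW} on bordered Riemann surfaces. We write $\U=\{\|z\|<1\}$.

\begin{theorem}[Curves in the bidisc]\label{T/bidisc}
For every algebraic curve $C\subset\A^2$, the analytic curve $C\cap\U$ has a closed embedding in $\A^2$.
\end{theorem}

\section{Proofs for the mixed case}

Let $S$ be a closed disc or an open annulus. We call a function $u:S(K)\to\mathbb{R}$ \textit{locally logarithmic} if each point of the Berkovich space $S$ has a neighborhood on which $u=\alpha\log|f|+\beta$, with $\alpha,\beta$ real and $f$ analytic without zeros.

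\begin{lemma}\label{L/harm}
A locally logarithmic function on a closed disc is constant. On an open annulus with coordinate $s$, it is an affine function of $\log|s|$.
\end{lemma}

\begin{proof}
Since $S(K)$ is dense in $S$, the local expressions patch to a continuous function on $S$. In the interior of $S$ it is harmonic in the sense of \cite[ch.~7]{BR}. By the maximum principle it is constant on every open disc, as such a disc is exhausted by subdiscs with one boundary point.

A closed disc is the union of its Gauss point and of open discs whose closures contain that point. This gives the first claim. An open annulus is the union of its skeleton and of open discs attached to the skeleton. So the function factors through the retraction onto the skeleton. At each point of the skeleton its two outgoing slopes add up to zero, hence it is affine there.
\end{proof}

We prove theorem~\ref{T/meet} by contradiction. After increasing $a$, we may assume that $\psi(s)\neq\varphi(t)$ for all $s,t\in K$.

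In the rest of this section, coordinates of points may lie in any complete algebraically closed extension $K'$ of $K$. Our assumptions remain true for such points. Indeed, a failure of injectivity, of disjointness or of one of the growth conditions would give a nonempty strictly $K$-analytic space of counterexamples, and such a space has a $K$-point. The radii $\rho,r,r',r_0,r_M,Y_0,Y$ below are taken in the dense subgroup $|K^*|$ of $\mathbb{R}_+^*$.

Write $\varphi=(x_1,y_1)$ and $\psi=(x_2,y_2)$. Exchanging the coordinates if necessary, we assume that $x_1=\sum_{j\in\mathbb{Z}}a_jt^j$ is unbounded. We may restrict $\varphi$ to $\{|t|\geqslant\mathrm{const}\}$ and rescale $t$ and $x$. So we can assume that there are $d\geqslant1$ and $\rho>1$ with
\[
a_d=1,\qquad |a_j|r^j<r^d\quad\text{for } j\neq d \text{ and } 1\leqslant r\leqslant\rho.
\]
Put $R(r)=\max_j|a_j|r^j$, and let $d(r)$ be the largest index at which this maximum is reached. The function $R$ increases strictly to infinity on $[1,\infty)$. Choose $Y_0\geqslant\sup_{1\leqslant|t|\leqslant\rho}|y_1(t)|$ and set
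\[
B_0=\{|x|\leqslant R(\rho),\ |y|\leqslant Y_0\},\qquad Z_r=\{|x|\leqslant R(r)\}\times\A^1.
\]
Then $\varphi$ maps $\{1\leqslant|t|\leqslant\rho\}$ into $B_0$ and $\{1\leqslant|t|\leqslant r\}$ into $Z_r$. Fix $r_0\geqslant\rho$ such that $\varphi(t)\notin B_0$ for $|t|>r_0$.

The \textit{roots over} $x$ are the numbers $y_1(t)$, where $t$ runs, with multiplicities, over the solutions of $x_1(t)=x$ with $|t|>1$. The \textit{height} of such a root is $|t|$. When $|x|\leqslant1$, we add $d$ artificial roots equal to $0$ and give them height $1$. Since $\varphi$ tends to infinity, a bounded set contains only finitely many roots over $x$.

Let $r\geqslant\rho$ and $|x|\leqslant R(r)$. The largest dominant index of $x_1-x$ at radius $r$ is $d(r)$. At radius $1$ it is $0$ if $|x|>1$, and $d$ if $|x|\leqslant1$. So in both cases exactly $d(r)$ roots over $x$ have height at most $r$. We define on $Z_r$
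\[
P_r(x,y)=\prod_{w}(y-w),
\]
where $w$ runs over these roots. By Weierstrass preparation, $P_r$ is analytic on $Z_r\cap\{|x|>1\}$.

Let $\mathcal{D}_r$ be the set of connected components of $\{|t|>r,\ |x_1(t)|\leqslant R(r)\}$. As $R$ is strictly increasing, these components miss the skeleton. So each $D\in\mathcal{D}_r$ is a closed disc on which $|t|$ is constant, and $x_1$ is a finite map from $D$ onto $\{|x|\leqslant R(r)\}$. Let $Q_D(x,y)$ be the characteristic polynomial of $y_1$ for this map. It is analytic on $Z_r$, it is monic of positive degree in $y$, and its zero set is $\varphi(D)$. For $r'\geqslant r$ we have on $Z_r$
\[
P_{r'}=P_r\,Q_{r,r'},
\]
where $Q_{r,r'}$ is the product of the finitely many $Q_D$ with $D\in\mathcal{D}_r$ and $D\subset\{|t|\leqslant r'\}$.

In particular $|P_r|=|y^dQ_{\rho,r}|$ on $\{|x|<R(\rho),\ |y|>Y_0\}$. This open set and $\{|x|>1\}$ cover $Z_r\setminus B_0$. Therefore
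\begin{equation}\label{F/local}
\begin{minipage}{0.8\textwidth}
\textit{on $Z_r\setminus B_0$, $|P_r|$ is locally the modulus of an analytic function which vanishes only at points $\varphi(t)$ with $|t|\leqslant r$.}
\end{minipage}
\end{equation}

\begin{lemma}\label{L/const}
Let $r\geqslant r_0$ and $D\in\mathcal{D}_r$. Then $|Q_D|$ is equal to the nonzero constant $|Q_D(0,0)|$ on $B_0\cup\varphi(\{1\leqslant|t|\leqslant r\})$.
\end{lemma}

\begin{proof}
The function $Q_D$ has no zero on the bidisc $B_0$, so its modulus is constant there. As $\varphi$ is injective, $Q_D\circ\varphi$ has no zero on $\{1\leqslant|t|\leqslant r\}$. Hence $|Q_D\circ\varphi|=c|t|^m$ on this annulus, for some $c>0$ and $m\in\mathbb{Z}$. Since $\varphi(t)\in B_0$ for $1\leqslant|t|\leqslant\rho$, we get $m=0$ and $c=|Q_D(0,0)|$.
\end{proof}

For $r\geqslant r_0$ we define on $Z_r$
\[
h_r=\log|P_r|-\log|Q_{r_0,r}(0,0)|.
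\]
If $r'\geqslant r$, then
\begin{equation}\label{F/diff}
h_{r'}=h_r+\log\left|Q_{r,r'}/Q_{r,r'}(0,0)\right|\quad\text{on } Z_r.
\end{equation}
By lemma~\ref{L/const}, the last term vanishes at $(x,w)$ whenever $w$ is a root over $x$ of height at most $r$. It also vanishes on any given bidisc centered at the origin once $r$ is large, because $Q_{r,r'}$ then has no zero there. So $h_r$ is eventually independent of $r$ on each bounded set. We put
\[
h=\lim_{r\to\infty}h_r.
\]
This is our substitute for $\log|y|$.

For $z=(x,y)$ and $\delta>0$, let $\Delta(z,\delta)$ be the vertical disc $\{x\}\times\{y':|y'-y|\leqslant\delta\}$. We say that it \textit{contains the root} $w$ if $w$ is a root over $x$ and $|w-y|\leqslant\delta$. The supremum norm on a disc is multiplicative on polynomials. Hence (\ref{F/diff}) gives the following, for a vertical disc $\Delta$ and $r'\geqslant r\geqslant r_0$.
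\begin{equation}\label{F/mono}
\begin{minipage}{0.8\textwidth}
\textit{If $\Delta$ contains a root of height at most $r$, then $\Delta\subset Z_r$ and $\ \sup_\Delta h\geqslant\sup_\Delta h_{r'}\geqslant\sup_\Delta h_r$.}
\end{minipage}
\end{equation}
Factoring into linear terms also gives, when $h(z)>-\infty$,
\begin{equation}\label{F/Jensen}
\sup_{\Delta(z,\delta)}h=h(z)+\sum_w\log^+\frac{\delta}{|y-w|},
\end{equation}
where the sum is over all roots over $x$.

The next lemma is the main step. It says that, far out, sheets of different heights are far apart when distance is measured by $h$.

\begin{lemma}\label{L/sep}
For every $M\in\mathbb{R}$ there is $r_M\geqslant r_0$ with the following property. If a vertical disc $\Delta$ satisfies $\sup_\Delta h\leqslant M$ and contains a root of height greater than $r_M$, then all roots contained in $\Delta$ have the same height.
\end{lemma}

\begin{proof}
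As $P_{r_0}(0,\cdot)$ is a nonconstant polynomial, we can choose $Y$ such that $\sup_{\Delta_0}h_{r_0}>M$, where $\Delta_0=\{0\}\times\{|y|\leqslant Y\}$. The disc $\Delta_0$ contains the artificial root $0$. So (\ref{F/mono}) gives
\begin{equation}\label{F/big}
\sup_{\Delta_0}h_r>M\qquad\text{for all } r\geqslant r_0.
\end{equation}
Choose $r_M\geqslant r_0$ such that $\varphi(t)\notin\Delta_0$ for $|t|>r_M$.

Suppose that $\Delta$ is as in the statement and contains roots of different heights. Let $y_1(t)$ be a root of greatest height in $\Delta$, so that $\varphi(t)\in\Delta$ and $|t|>r_M$. Choose $r$ with $r_M\leqslant r<|t|$ such that $\Delta$ contains a root of height at most $r$. Then $\Delta\subset Z_r$, so $t$ belongs to some $D\in\mathcal{D}_r$.

The set $\varphi(D)$ lies in $Z_r\setminus B_0$, and by injectivity it misses $\varphi(\{1\leqslant|t'|\leqslant r\})$. By (\ref{F/local}), $h_r\circ\varphi$ is locally logarithmic on $D$. By lemma~\ref{L/harm}, it is a constant $\kappa$.

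We estimate $\kappa$ on the line $x=0$. Let $\eta$ be a zero of least modulus of the nonconstant polynomial $Q_D(0,\cdot)$. Then $(0,\eta)\in\varphi(D)$, so $|\eta|>Y$ and $\kappa=h_r(0,\eta)$. If $|y-\eta|<|\eta|$, then $|y-\eta'|\leqslant|\eta'|$ for every zero $\eta'$ of $Q_D(0,\cdot)$, with strict inequality for $\eta'=\eta$. Thus
\[
|Q_D(0,y)|<|Q_D(0,0)|\qquad\text{when } |y-\eta|<|\eta|.
\]
By lemma~\ref{L/const}, this open disc therefore contains no zero $w$ of $P_r(0,\cdot)$. So each such zero satisfies $|\eta-w|=\max(|\eta|,|w|)$, and
\[
|P_r(0,\eta)|=\prod_w\max(|\eta|,|w|)\geqslant\sup_{\Delta_0}|P_r|.
\]
By (\ref{F/big}) we get $\kappa>M$. Now (\ref{F/mono}) yields $\sup_\Delta h\geqslant h_r(\varphi(t))=\kappa>M$, which is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{T/meet}}]
Let $S=\{a<|s|<b\}$. After increasing $a$, we may assume that $\psi(S)$ misses $B_0$ as well as the image of $\varphi$. By (\ref{F/local}), $h\circ\psi$ is locally logarithmic on $S$. So it is affine in $\log|s|$, and since $0<a<b<\infty$ there is $M$ with
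\[
h\circ\psi<M\quad\text{on } S.
\]
We call a disc $\Delta(\psi(s),\delta)$ \textit{small} if the supremum of $h$ on it is less than $M$.

Fix $r\geqslant r_0$. If a small disc centered at $\psi(s)$ contains a root of height at most $r$, then (\ref{F/mono}) shows that $\psi(s)$ belongs to $\{z\in Z_r:h_r(z)<M\}$. This set is bounded, because $P_r$ is monic in $y$ of positive degree with bounded roots. Since $\psi$ tends to infinity, we obtain that
\begin{equation}\label{F/escape}
\begin{minipage}{0.8\textwidth}
\textit{for $|s|$ close enough to $b$, no small disc centered at $\psi(s)$ contains a root of height at most $r$.}
\end{minipage}
\end{equation}
We increase $a$ so that this holds on all of $S$ for $r=r_M$.

By (\ref{F/Jensen}), the smallest vertical disc centered at $\psi(s)$ which contains a root is small. The vertical discs centered at $\psi(s)$ are nested. So by lemma~\ref{L/sep}, all the roots contained in small discs centered at $\psi(s)$ have the same height. We denote it by $\tau(s)$. By (\ref{F/escape}),
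\[
\tau(s)\to\infty\quad\text{as } |s|\to b.
\]
The function $\log\tau$ is our substitute for $\log|x|$. We show that it is locally logarithmic. By lemma~\ref{L/harm} it is then bounded on $S$, and this contradiction will end the proof.

Let $\xi$ be a point of the Berkovich space $S$, regarded as a $K'$-point for a suitable $K'$. Choose $\delta$ slightly larger than the distance from $y_2(\xi)$ to the nearest root over $x_2(\xi)$. By (\ref{F/Jensen}), we can arrange that $\Delta(\psi(\xi),\delta)$ is small and that no root is at distance exactly $\delta$. Take a relatively compact open neighborhood $V$ of $\xi$. Then take $r\geqslant r_0$ so large that, for $s\in V$, the disc $\Delta(\psi(s),\delta)$ lies in $Z_r$ and contains no root of height greater than $r$. We distinguish two cases.
\begin{itemize}
\item If $|x_2(\xi)|>1$, we shrink $V$ so that $|x_2|>1$ on $V$, and we put $\sigma=1$.
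\item If $|x_2(\xi)|\leqslant1$, then $|y_2(\xi)|>Y_0$ because $\psi(\xi)\notin B_0$. Also $|y_2(\xi)|>\delta$, because our small disc does not contain the artificial root. We shrink $V$ so that $|x_2|<R(\rho)$ and $|y_2|>\max(Y_0,\delta)$ on $V$, and we put $\sigma=\rho$.
\end{itemize}
In both cases
\[
\Gamma=\{(s,t):\ s\in V,\ \sigma<|t|\leqslant r,\ x_1(t)=x_2(s)\}
\]
is finite and flat over $V$. Indeed, it is the pullback by $x_2$ of the finite covering which defines $P_r$ in the first case and $Q_{\rho,r}$ in the second. Moreover, for $s\in V$, every root contained in $\Delta(\psi(s),\delta)$ comes from a point of $\Gamma$ over $s$.

The continuous function $|y_1(t)-y_2(s)|$ omits the value $\delta$ on the fiber of $\Gamma$ over $\xi$. Finite maps are closed, so after shrinking $V$ to a connected neighborhood of $\xi$ it omits this value on all of $\Gamma$. Then
\[
\Gamma'=\{(s,t)\in\Gamma:\ |y_1(t)-y_2(s)|<\delta\}
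\]
is open and closed in $\Gamma$. It is therefore finite and flat over $V$, of some degree $n\geqslant1$. Let $N$ be the norm map from $\Gamma'$ to $V$. The functions $t$ and $y_1-y_2$ have no zeros on $\Gamma'$, so their norms have no zeros on $V$. By (\ref{F/Jensen}),
\[
\sup_{\Delta(\psi(s),\delta)}h=h(\psi(s))+n\log\delta-\log|N(y_1-y_2)(s)|.
\]
The right side is continuous on $V$ and is less than $M$ at $\xi$. So $\Delta(\psi(s),\delta)$ is small for all $s$ near $\xi$. For these $s$, the $n$ roots which it contains all have height $\tau(s)$. Hence
\[
\log\tau=\tfrac1n\log|N(t)|
\]
near $\xi$, as required.
\end{proof}

\section{Proofs for the unpunctured case}

\begin{proof}[\textbf{Proof of theorem~\ref{T/basin}}]
Take $\varrho<1$ so small that $g$ has no pole in $\{|w|\leqslant\varrho\}$ and satisfies $|g(w)|\leqslant|\lambda||w|^2/(2\varrho)$ there. The map $G=\Lambda^{-1}\circ H$ is the shear $(v,w)\mapsto(v+g(w)/\lambda,\,w)$. For $n\geqslant0$, the map $G_n=\Lambda^{-n}\circ G\circ\Lambda^n$ is an automorphism of $B$ which moves points by at most $|\lambda|^n\varrho/2$. Hence the maps
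\[
\Lambda^{-n}\circ H^n=G_{n-1}\circ\dots\circ G_0
\]
converge uniformly on $B$ to an analytic map $\Phi$ with $\|\Phi-\mathrm{id}\|\leqslant\varrho/2$. This map reduces to the identity, so it is an automorphism of $B$. It satisfies $\Phi\circ H=\Lambda\circ\Phi$.

Since $H(B)=\Lambda B$, we have $W_n\subset\{\|H^{n+1}\|<\varrho\}\subset W_{n+1}$. So $W$ is open. The formulas $\Phi=\Lambda^{-n}\circ\Phi\circ H^n$ on $W_n$ are compatible, and they define an open immersion of $W$ in $\A^2$.

For $z\in W$, the condition $\Phi(z)\in\Lambda^{-n}B$ means that $\Phi(H^n(z))\in B=\Phi(B)$. By injectivity, this is equivalent to $z\in W_n$. If $g$ is a polynomial, then $H$ is an automorphism of $\A^2$. In that case $\Phi(W_n)=\Lambda^{-n}B$, and these bidiscs exhaust the plane.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{T/bidisc}}]
At a boundary point of $C\cap\U$ we have $\max(|v|,|w|)=1$, and one of the two coordinates maps this point to the Gauss point of the unit disc. A nonconstant function on an irreducible algebraic curve has finite fibers. So there are only finitely many boundary points.

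At each of them, the elements $c\in K$ with $|c|\leqslant1$ and $|w+cv|<1$ lie in at most one residue class. The residue field is infinite. So after replacing $w$ by a suitable $w+cv$, which does not change $\U$, the whole boundary lies in $T=\{|v|\leqslant|w|=1\}$.

Apply theorem~\ref{T/basin} with $g(w)=w^2$. On $\U$ we have $\|H(z)\|\leqslant\max(|\lambda|,\|z\|)\,\|z\|$, so $\U\subset W$. On the other hand $H(T)\subset T$, so $T$ does not meet $W$. Thus $C\cap\U$ is open and closed in $C\cap W$. It is therefore a closed analytic subspace of $W\cong\A^2$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~A}]
If $\ell=0$, then $X\cong\A^1\setminus\{b_1,\dots,b_{k-1}\}$, and the graph of $\sum_i1/(t-b_i)$ is a closed embedding.

If $k=0$, choose the coordinate so that one of the discs is $\{|t|\geqslant1\}\cup\{\infty\}$. The others are of the form $\{|t-b_j|\leqslant|c_j|\}$. Put $f=\sum_jc_j/(t-b_j)$. Outside these discs every term has modulus less than $1$. On the $j$-th disc, the $j$-th term has modulus at least $1$ and the others have modulus less than $1$. So $X=\{|t|<1,\ |f|<1\}$ is isomorphic to $C\cap\U$, where $C$ is the graph of $f$. Theorem~\ref{T/bidisc} applies.

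If $k\geqslant1$ and $\ell\geqslant1$, then $X$ has a puncture around a removed point and a disjoint annular end along a removed disc. By theorem~\ref{T/mixed}, it has no closed embedding in $\A^2$, and so none in $\A^1$. Let $X_0$ be the complement of the discs alone, with $\infty\notin X_0$, and let $b_1,\dots,b_k$ be the removed points. The graph of $\sum_i1/(t-b_i)$ is a closed embedding of $X$ in $X_0\times\A^1$. Since $X_0$ embeds in $\A^2$, $X$ embeds in $\A^3$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~B}]
Put $\Omega=\PP^1\setminus\PP^1(F)$. Let $\varpi$ be a uniformizer of $F$ and $q$ the cardinality of its residue field. The set $\Theta$ of solutions of $\theta^q=\theta$ in $F$ represents the $q$ residue classes. In (\ref{F/Henon}) we take
\[
\lambda=\varpi^2,\qquad g(w)=\frac{\varpi w^q}{w^{q-1}-1}.
\]
On $\U$ we have $\|H(z)\|\leqslant|\varpi|\,\|z\|$, so $\U\subset W$. We define rational functions of $t$ with coefficients in $F$ by
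\[
v_0=\varpi t,\qquad w_0=\varpi t+\sum_{\theta\in\Theta}\frac{\varpi}{t-\theta},\qquad (v_{n+1},w_{n+1})=H(v_n,w_n).
\]
Let $E_n$ be the union of the closed discs of chordal radius $|\varpi|^{n+1}$ centered at points of $\PP^1(F)$. These discs are finite in number, and $\bigcap_nE_n=\PP^1(F)$. We claim that for every $n$:
\begin{enumerate}
\item[(i)] on each disc of $E_n$, $1/w_n$ is an isomorphism onto the closed unit disc, and $v_n/w_n$ is analytic of modulus at most $1$;
\item[(ii)] outside $E_n$, $(v_n,w_n)$ takes its values in $\U$.
\end{enumerate}

The discs of $E_0$ are $\{|t-\theta|\leqslant|\varpi|\}$ for $\theta\in\Theta$, and $\{|t|\geqslant|\varpi|^{-1}\}\cup\{\infty\}$. On each of them one term of $w_0$ has modulus at least $1$ and the others have modulus at most $|\varpi|$. Outside $E_0$ all terms have modulus less than $1$. This gives (i) and (ii) for $n=0$.

Assume the claim for $n$. On a disc of $E_n$, use the coordinate $u=1/w_n$ and put $e=v_n/w_n$. Since $g(1/u)=\varpi/(u-u^q)$, we get
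\[
w_{n+1}=\frac{\varpi\,\varepsilon}{u-u^q},\qquad
\frac{v_{n+1}}{w_{n+1}}=\frac{\varpi(1-u^{q-1})}{\varepsilon},
\]
where $\varepsilon=1+\varpi e\,(1-u^{q-1})$ has modulus $1$ on the whole disc. So $|v_{n+1}/w_{n+1}|<1$ there. Also $|w_{n+1}|\geqslant1$ holds exactly on the $q$ subdiscs $\{|u-\theta|\leqslant|\varpi|\}$, and $1/w_{n+1}$ maps each of them isomorphically onto the unit disc. The isomorphism $u$ is defined over $F$, so it is a bijection on $F$-points. Hence these subdiscs are exactly the discs of $E_{n+1}$ contained in the given disc of $E_n$. Together with $H(\U)\subset\U$, this proves (i) and (ii) for $n+1$.

By (i) and (ii), the poles of $v_n$ and $w_n$ occur only where $u=0$, and $w_n$ is a finite pole of $g$ only where $u\in\Theta\setminus\{0\}$. All these points belong to $\PP^1(F)$. So for $t\in\Omega$ the whole orbit of $\iota(t)=(v_0(t),w_0(t))$ under $H$ is defined. By (ii) it enters $\U$. Thus $\iota(\Omega)\subset W$. As $v_0=\varpi t$, the map $\iota$ is injective and unramified on $\Omega$, and so are the maps $H^n\circ\iota$.

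Let $\Psi=\Phi\circ\iota$, with $\varrho<1$ in theorem~\ref{T/basin}. Then
\[
\Psi^{-1}(\Lambda^{-n}B)=\{t\in\Omega:\ (v_n(t),w_n(t))\in B\}.
\]
By (i), $|w_n|\geqslant1$ on $\PP^1(F)$. So this set is the full preimage of $B$ under the finite morphism $(v_n,w_n):\PP^1\to\PP^1\times\PP^1$. Its map to $B$ is therefore finite, injective and unramified, hence a closed embedding. Composing with the isomorphism $\Lambda^{-n}\circ\Phi:B\to\Lambda^{-n}B$, we see that $\Psi$ is a closed embedding over $\Lambda^{-n}B$. These bidiscs exhaust $\A^2$, so $\Psi$ is a closed embedding of $\Omega$.
\end{proof}

\end{document}
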